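# The Longest Observation Interval in Discrete Data Assimilation for the 2D Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In discrete data assimilation for the periodic two-dimensional Navier–Stokes equations, the Fourier modes $|k|^2\le\lambda$ of an approximating solution are replaced at the times $nh$ by those of a reference solution. We determine how large $h$ may be. Over all forces with Grashof number at most $G$, the longest interval that guarantees convergence is $G^{-1}\log(\lambda/G)$, up to absolute constants, whenever $G$ is large and $\lambda\ge G(\log G)^6$. For a fixed square-integrable force and a reference solution with linear growth rate $\sigma>0$, all intervals up to $(7/2-o(1))\,\sigma^{-1}\log\lambda$ are admissible. For a generic force the constant $7/2$ is optimal at every unstable steady state. All the convergence results hold for an arbitrary initial guess.

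## 1. Introduction

Hayden, Olson and Titi [9] proved that a two-dimensional flow can be recovered by inserting its low Fourier modes into a model at discrete times, provided the observations are fine enough and frequent enough. They also showed that finer observations may be taken less often. This paper finds the rate of exchange between resolution and frequency.

We write the periodic Navier–Stokes equations in the notation of [5] as
$$\frac{dU}{dt}+AU+B(U,U)=f,\tag{1.1}$$
with $f\in H$ independent of time. Units are chosen so that the viscosity is $1$ and the period is $2\pi$. The Grashof number is then the $L^2$ norm $|f|$. In general units one should read $\lambda/\lambda_1$, $\nu\lambda_1h$ and $|f|/(\nu^2\lambda_1)$ for $\lambda$, $h$ and $|f|$.

Let $P=P_\lambda$ be the projection onto the modes $|k|^2\le\lambda$, and let $Q=I-P$. Fix times $0=t_0<t_1<\cdots$ and an initial guess $\eta\in QV$. The approximating solution $u$ solves (1.1) on each interval $[t_n,t_{n+1})$, with
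$$u(0)=PU(0)+\eta,\qquad u(t_{n+1})=PU(t_{n+1})+Qu(t_{n+1}^-).\tag{1.2}$$
The error is $\delta=U-u$. Call $h>0$ *admissible* if, with $t_n=nh$, the error tends to zero in $V$ for every $\eta$. Define
$$t^*_U(\lambda)=\sup\{T\ge0:\text{ every }h\in(0,T]\text{ is admissible}\}.$$
Let $t_G^*(\lambda)$ be the infimum of $t^*_U(\lambda)$ over all $|f|\le G$ and all $U$ on the global attractor.

Theorem 3.9 of [9] gives convergence when $\lambda\ge C(G+\|\delta(0)\|)^{8/3}$ and $h$ is below a bound that depends on the initial error. Following the constants in that paper, one can allow $h$ of order $G^{-8/3}\log\lambda$ as $\lambda\to\infty$. Celik, Olson and Titi [4] extended the method to general interpolants. Their proof, combined with the usual bound $CG^2$ on the growth rate of errors, allows $h$ of order $G^{-2}\log\lambda$.

Related sufficient conditions were found for noisy filters by Brett et al. [2] and for nudging with discrete data by Foias, Mondaini and Titi [6]. Jiang et al. [10] study what nudging achieves when the data are too infrequent for such theorems. Titi and Victor [14] give examples in which nudging fails for non-dissipative systems. For data that are continuous in time, the benchmark is the determining-modes bound $\lambda\ge CG$ of Jones and Titi [11].

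Our first main result is Theorem 4.5. It states that for large $G$
$$\frac cG\log\frac\lambda G\le t_G^*(\lambda)\le\frac CG\log\frac\lambda G\qquad\text{whenever }\lambda\ge G(\log G)^6.\tag{1.3}$$
This range contains the whole range $\lambda\ge CG^{8/3}$ of [9]. Thus a long gap $h$ costs a resolution $Ge^{\Theta(Gh)}$. In the strip $C_0G\le\lambda<G(\log G)^6$ our two bounds differ by a factor $(\log G)^{1/2}$, which we have not removed.

Our second main result, Theorem 4.6, concerns the constant in front of the logarithm. Let $f\in H\cap H^{m-2}$ for an integer $m\ge2$, and let $\sigma(U)$ be the growth rate of (1.1) linearized about $U$. Theorem 3.3 shows that if $\sigma(U)>0$ then
$$\liminf_{\lambda\to\infty}\frac{t_U^*(\lambda)}{\log\lambda}\ge\frac{m+3/2}{\sigma(U)}.\tag{1.4}$$
Theorem 4.6 shows that, for a residual set of forces, equality holds at every unstable steady state. In the setting of [9] we have $m=2$, and the constant is $7/2$.

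The lower bound in (1.3) uses the $L^{4/3}$ norm of the vorticity error, which grows at mean rate at most $CG$. The difficulty is to pass from $L^2$ to $L^{4/3}$ and back without losing a power of $G$. We do this by showing that the part of the error which survives the first moments after an insertion is small in $L^1$.

The constant in (1.4) has a simple origin. The unobserved part of a growing disturbance has relative size $\lambda^{-(m+1)/2}$, and it seeds the next disturbance with efficiency $\lambda^{-(m+2)/2}$. For the upper bounds we construct flows that attain the product of these two factors. A connectedness argument then produces an error that does not tend to zero.

## 2. Convergence for Large Grashof Number

As usual, $H$ and $V$ are the spaces of mean-zero, divergence-free periodic fields in $L^2$ and $H^1$, with norms $|v|$ and $\|v\|=|\nabla v|$. The Leray projector is $P_H$, and $A=-\Delta$, $B(v,w)=P_H(v\cdot\nabla w)$. We write $N=\lambda^{1/2}$ and $\Lambda=\log\lambda$. In this section $|f|\le G$, $3\le G\le\lambda$, and $C,c$ denote absolute constants.

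We recall some standard facts. Every solution of (1.1) with data in $V$ satisfies
$$\frac d{dt}\|U\|^2+|AU|^2\le|f|^2.\tag{2.1}$$
The inequalities of Ladyzhenskaya, Hardy–Littlewood–Sobolev and Hausdorff–Young give, for $\mu\ge1$,
$$\|v\|_{L^4}^2\le C|v|\|v\|,\qquad\|v\|_{L^4}\le C\|\operatorname{curl}v\|_{L^{4/3}},\qquad|P_\mu g|\le C\mu^{1/4}\|g\|_{L^{4/3}}.\tag{2.2}$$
Applying the Cauchy–Schwarz inequality to Fourier series, as in [3], gives
$$\sum_{|k|\le N}|k||\hat v_k|\le C\Lambda^{1/2}|Av|\tag{2.3}$$
and, for $0<\kappa\le N$,
$$\|v\|_{L^\infty}\le C\Big(\kappa|v|+\big(1+\log(N/\kappa)\big)^{1/2}\|v\|+N^{-1}|Av|\Big).\tag{2.4}$$

Put $\omega=\operatorname{curl}U$ and $\zeta=\operatorname{curl}\delta$. Between insertions,
$$\delta'+A\delta+B(U,\delta)+B(\delta,U)=B(\delta,\delta),\tag{2.5}$$
$$\partial_t\zeta+u\cdot\nabla\zeta-\Delta\zeta=-\delta\cdot\nabla\omega.\tag{2.6}$$

The next three lemmas concern a single step, which we shift to $[0,h]$. Thus $P\delta(0)=0$, and values at $h$ are taken before insertion. We set
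$$E=|\delta|^2,\quad Z=\|\delta\|^2,\quad Y=|A\delta|^2,\quad Z_0=Z(0),$$
$$a=|AU|,\quad\alpha=\int_0^ha\,dt,\quad\beta=\int_0^ha^2dt.$$
We may assume $Z_0>0$.

**Lemma 2.1.** *There is $C_1$ such that, with $b=C_1(\Lambda^{1/2}a+a^2/\lambda)$ and $I(t)=\int_0^tb$,*
$$E'+Z\le bE,\qquad Z'+Y\le bZ,\tag{2.7}$$
$$E(t)+\int_0^tZ\le\frac{e^{I(t)}Z_0}\lambda,\qquad Z(t)\le\frac{e^{I(t)}Z_0}{1+\lambda t}.\tag{2.8}$$
*Moreover, for $0\le s\le t\le h$,*
$$\|\zeta(t)\|_{L^{4/3}}\le e^{C\alpha}\|\zeta(s)\|_{L^{4/3}}.\tag{2.9}$$

**Proof:** Splitting $U=PU+QU$ and using (2.2) and (2.3), we find
$$\tfrac12E'+Z=-(B(\delta,U),\delta)\le C\Lambda^{1/2}aE+CN^{-1}a(EZ)^{1/2}.$$
Testing (2.6) with $\zeta$ gives
$$\tfrac12Z'+Y\le a\|\delta\|_{L^\infty}Z^{1/2}.\tag{2.10}$$
Now (2.7) follows from Young's inequality and (2.4) with $\kappa=1$.

Since $E(0)\le Z_0/\lambda$, Grönwall's inequality gives the first part of (2.8). Since $Y\ge Z^2/E$, the function $\tilde Z=e^{-I}Z$ satisfies $\tilde Z'\le-\lambda\tilde Z^2/Z_0$. This gives the second part.

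Finally, advection by a divergence-free field and diffusion do not increase the $L^{4/3}$ norm. By (2.2), the source in (2.6) obeys $\|\delta\cdot\nabla\omega\|_{L^{4/3}}\le a\|\delta\|_{L^4}\le Ca\|\zeta\|_{L^{4/3}}$. This proves (2.9). ∎

The following estimate will be used for short steps.

**Lemma 2.2.** *For $0<\tau\le h$,*
$$Z(h)\le Z_0\exp\Big(C(1+I(h))^{1/2}\alpha+C\beta/\lambda-\tfrac12\min\{1,\lambda\tau e^{-I(\tau)}\}\Big).$$

**Proof:** Take $\kappa=Ne^{-I(h)/2}$ in (2.4). By (2.8), $\kappa|\delta|\le Z_0^{1/2}$. Hence, at times when $Z\ge Z_0/2$, (2.10) gives
$$(\log Z)'\le C(1+I(h))^{1/2}a+Ca^2/\lambda-Y/Z,\qquad Y/Z\ge Z/E\ge\tfrac12\lambda e^{-I(t)}.$$
If $Z\ge Z_0/2$ on all of $[0,h]$, integrate and keep the negative term on $[0,\tau]$. Otherwise integrate from the last time at which $Z\le Z_0/2$, and use $\log2>1/2$. ∎

For long steps we need a bound whose exponent contains no factor $\Lambda^{1/2}$.

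**Lemma 2.3.** *If $\max\{\Lambda\beta,\,G^2h,\,1/h\}\le\mu\le\lambda/\Lambda^2$, then*
$$Z(h)\le C\,\frac\mu\lambda\,e^{C\alpha}Z_0.$$

**Proof:** Put $E_*=Z_0/\lambda$, $\bar U=P_\mu U$ and $g(t)=|u-\bar U|\,|\zeta|$. The hypotheses imply $\mu\ge G$ and $I(1/\mu)\le C$. Since $|u-\bar U|\le a/\mu+|\delta|$, (2.8) gives
$$\int_0^{1/\mu}g\,dt\le C(\beta/\mu^2+E_*/\mu)^{1/2}E_*^{1/2}\le C\mu^{-1/2}(E_*^{1/2}+E_*).$$
By Fubini's theorem and Chebyshev's inequality there is $\tau\in[1/(2\mu),1/\mu]$ with
$$\int_0^\tau\frac{g(t)\,dt}{(\tau-t)^{1/2}}\le C(E_*^{1/2}+E_*),\qquad a(\tau)^2\le C\mu\beta.\tag{2.11}$$
By (2.8) we also have $Z(\tau)\le C\mu E_*$.

*Step 1.* We claim that
$$\|\zeta(\tau)\|_{L^1}\le C(E_*^{1/2}+E_*).\tag{2.12}$$
Let $\varphi_0$ be a trigonometric polynomial with $\|\varphi_0\|_{L^\infty}\le1$. For $0\le r\le\tau$ solve
$$\partial_r\varphi-\bar U(\tau-r)\cdot\nabla\varphi=\Delta\varphi,\qquad\varphi(0)=\varphi_0.$$
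By (2.3), $S(r)=\int_{\tau-r}^\tau\|\nabla\bar U\|_{L^\infty}dt\le C(\Lambda\beta/\mu)^{1/2}\le C$. The function $\varphi^2+2re^{-2S(r)}\nabla\varphi\cdot\nabla\varphi$ is a subsolution of the same equation. The maximum principle therefore gives the Bernstein estimates
$$\|\varphi(r)\|_{L^\infty}\le1,\qquad\|\nabla\varphi(r)\|_{L^\infty}\le Cr^{-1/2}.\tag{2.13}$$

Next we use an exponential weight, as in Foias and Temam [8]. Let $\rho=r\mu^{1/2}\le\mu^{-1/2}$ and $\psi=e^{\rho A^{1/2}}\varphi$. For $|j|^2\le\mu$ we have $|e^{\rho(|k+j|-|k|)}-1|\le C\mu^{-1/2}|j|$. So (2.3) yields
$$\big|e^{\rho A^{1/2}}(\bar U\cdot\nabla\varphi)-\bar U\cdot\nabla\psi\big|\le C(\Lambda/\mu)^{1/2}a\,|\nabla\psi|.$$
Since $(\bar U\cdot\nabla\psi,\psi)=0$, we obtain, first for Galerkin approximations,
$$\frac12\frac d{dr}|\psi|^2+|\nabla\psi|^2\le\big(\mu^{1/2}+C(\Lambda/\mu)^{1/2}a\big)|\psi||\nabla\psi|.$$
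It follows that $|\psi(\tau)|^2\le C\exp(C\mu\tau+C\Lambda\beta/\mu)\le C$. Hence
$$|Q\varphi(\tau)|\le Ce^{-(\lambda/\mu)^{1/2}/2}\le Ce^{-\Lambda/2}=C/N.\tag{2.14}$$

Testing (2.6) with $\varphi(\tau-t)$ and using $P\zeta(0)=0$ gives
$$(\zeta(\tau),\varphi_0)=(\zeta(0),Q\varphi(\tau))+\int_0^\tau\big((u-\bar U)\zeta,\nabla\varphi\big)dt-\int_0^\tau(\delta\cdot\nabla\omega,\varphi)\,dt.$$
The first term is bounded by $CE_*^{1/2}$ because of (2.14). The second is bounded by (2.11) and (2.13). The third is at most $\int_0^\tau a|\delta|\,dt\le CE_*^{1/2}$. This proves (2.12).

*Step 2.* Since $\|\zeta\|_{L^{4/3}}^2\le\|\zeta\|_{L^1}|\zeta|$, estimates (2.9) and (2.12) give
$$\|\zeta(t)\|_{L^{4/3}}^2\le Ce^{C\alpha}\mu^{1/2}E_*(1+E_*^{1/2})\qquad\text{for }\tau\le t\le h.\tag{2.15}$$

Suppose first that $E_*\le1$. We have $b\le\mu/2+C\Lambda a^2/\mu$ and $Y\ge\mu(Z-|P_\mu\zeta|^2)$. So (2.7) and (2.2) give
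$$Z'+\tfrac12\mu Z\le C\Lambda\mu^{-1}a^2Z+C\mu^{3/2}\|\zeta\|_{L^{4/3}}^2.$$
Integrating over $[\tau,h]$ and using $\Lambda\beta\le\mu$, we get $Z(h)\le Ce^{C\alpha}\mu E_*$, as required.

Suppose now that $E_*>1$. By (2.3) and (2.11), $\|P_\mu\omega(\tau)\|_{L^\infty}\le M$ with $M=C\mu$. Define $J(w)=\int(|w(x)|-M)_+^2dx$. If $w$ is the vorticity of a solution of (1.1), then
$$\frac d{dt}J(w)\le2\int_{\{|w(x)|>M\}}\big(|f(x)||\nabla w(x)|-|\nabla w(x)|^2\big)dx\le\tfrac12G^2.$$
At time $\tau$ we have $J(\omega)\le|\omega-P_\mu\omega|^2\le a(\tau)^2/\mu\le C\mu$, and so $J(\omega-\zeta)\le C\mu+2Z(\tau)$. Since $G^2h\le\mu$, both $J(\omega)$ and $J(\omega-\zeta)$ are at most $C\mu E_*$ at time $h$. Splitting the torus according to whether $|\zeta(x)|\le4M$ gives
$$Z\le(4M)^{2/3}\|\zeta\|_{L^{4/3}}^{4/3}+8J(\omega)+8J(\omega-\zeta).$$
By (2.15) the first term on the right is at most $Ce^{C\alpha}\mu E_*$. ∎

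We now combine the steps. As in [11], only the time average of $|AU|^2$ enters.

**Theorem 2.4.** *There are absolute constants $C_0,c_0>0$ with the following property. Let $G\ge3$, $|f|\le G$ and $\lambda\ge C_0G$. Suppose that $t_n\to\infty$ and*
$$t_{n+1}-t_n\le\frac{c_0}G\log\frac\lambda G\times\begin{cases}1&\text{if }\lambda\ge G(\log G)^6,\\(\log G)^{-1/2}&\text{otherwise.}\end{cases}$$
*Then $\|\delta(t)\|\to0$ exponentially for every $U(0)\in V$ and every $\eta\in QV$.*

**Proof:** Let $\ell=\log(\lambda/G)$. It is as large as we wish if $C_0$ is large. Take $c_0\le1/2$. Set $K=1$ if $\lambda\ge G(\log G)^6$, and $K=\ell$ otherwise. For a step of length $h$ put $\theta=Gh$ and $y=\beta/(G^2h)$. Then
$$\alpha\le\theta y^{1/2},\qquad\beta/\lambda\le\theta y,\qquad I(\tau)\le C\theta\big((\Lambda y\tau/h)^{1/2}+y\big).$$
We claim that there is an absolute constant $C_2$ such that, for any prescribed $D$,
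$$Z(h)\le Z_0\exp\Big(K\theta\big[C_2(1+y)-D\,\mathbf 1_{\{y\le5\}}\big]\Big),\tag{2.16}$$
provided $C_0$ is large and $c_0$ is small in terms of $D$.

Call the step *short* if $\Lambda^{1/2}\theta\le K$ and $K\ell\theta\le1$. For a short step take $\tau=h/\ell^2$. Then
$$1+I(h)\le CK(1+y),\qquad I(\tau)\le C(1+y),\qquad\lambda\tau=e^\ell\theta/\ell^2\ge K\ell\theta.$$
The positive terms in the exponent in Lemma 2.2 are thus at most $CK\theta(1+y)$. When $y\le5$ the negative term has size at least $cK\ell\theta$. This gives (2.16).

If $\lambda<G(\log G)^6$, then $\log G>e^{\ell/6}$ and $\Lambda\le2\log G$. Hence $\Lambda^{1/2}\theta\le\ell$ and $\theta\le\ell e^{-\ell/12}\le\ell^{-2}$, so every step is short.

It remains to treat steps that are not short when $\lambda\ge G(\log G)^6$. In this case
$$K=1,\qquad\ell\le\Lambda\le\ell+e^{\ell/6}\le e^{\ell/5},\qquad1/\Lambda<\theta\le c_0\ell.$$
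If $y>\Lambda$, then $y>5$ and $I(h)\le C\theta y$, so (2.16) follows from (2.8). If $y\le\Lambda$, then $\mu=G\Lambda^2\ell$ satisfies the hypotheses of Lemma 2.3, because $\mu\Lambda^2/\lambda\le\ell e^{-\ell/5}\le1$. Moreover
$$C\mu/\lambda\le C\ell e^{-3\ell/5}\le e^{-\ell/2}\le e^{-\theta/(2c_0)}.$$
So (2.16) holds in all cases.

Choose $D=5C_2$. The bracket in (2.16) is then at most $2C_2(y-2)$ for all $y\ge0$, so
$$Z(h)\le Z_0\exp\big(2C_2KG^{-1}(\beta-2G^2h)\big).$$
This also applies to an initial portion of a step, and insertion does not increase $Z$. Multiplying over the steps and using (2.1), we obtain
$$\|\delta(t)\|^2\le\|\delta(0)\|^2\exp\big(2C_2KG^{-1}(\|U(0)\|^2-G^2t)\big).\qquad∎$$

## 3. Convergence for Large Resolution

For later use we work on the torus $\Omega_R$ of period $2\pi R$, where $R\ge1$. Put $\|v\|_r=|(I-\Delta)^{r/2}v|$ and $V_r=H\cap H^r$. Fix an integer $m\ge2$ and let
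$$p=2m+3.$$
Assume that $\|U(t)\|_m\le M$ for $t\ge0$. Constants may now depend on $m$ and $M$, but not on $R$ or $N\ge1$. Operator norms on $H$ are also written $|\cdot|$.

Let $\mathcal T(t,s)$ be the solution operator of
$$v'=\mathcal L_Uv:=-Av-B(U,v)-B(v,U).$$
The growth rate $\sigma(U)$ is the infimum of those $\gamma$ for which $e^{-\gamma(t-s)}|\mathcal T(t,s)|$ is bounded on $t\ge s\ge0$. For a steady state the semigroup is analytic, so $\sigma(U)$ is the largest real part of an eigenvalue of $\mathcal L_U$.

The next lemma is stated on $[0,1]$ and applies to every unit interval.

**Lemma 3.1.** *Let $\delta$ solve (2.5) on $[0,1]$. Put $\epsilon=|\delta(0)|$ and $\rho(t)=\delta(t)-\mathcal T(t,0)\delta(0)$. Then:*

1. *$|Q\mathcal T(1,0)|\le CN^{-m-1}$ and $|\mathcal T(1,0)Q|\le CN^{-m-2}$.*
2. *$\|\delta(1)\|_m\le C(1+\epsilon)^C\epsilon$, $\ \sup_{[0,1]}|\rho|\le C\epsilon^2$ and $|Q\rho(1)|\le C(1+\epsilon)^CN^{-m-1}\epsilon^2$.*
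3. *If $P\delta(0)=0$ and $\epsilon\le1/N$, then $|\rho(1)|\le CN^{-2}\epsilon^2$.*

**Proof:** Since $U$ is bounded, a solution of
$$z'=\mathcal L_Uz+P_H\operatorname{div}F\tag{3.1}$$
satisfies, on $[s,1]$,
$$\sup|z|^2+\int\|z\|^2dt\le C\Big(|z(s)|^2+\int|F|^2dt\Big).\tag{3.2}$$
The error $\delta$ satisfies (3.2) with $F=0$, because $(B(\delta,\delta),\delta)=0$. By (2.2),
$$\int_s^1\|\delta\|_{L^4}^4dt\le C|\delta(s)|^4.\tag{3.3}$$

We use two consequences of Duhamel's formula for $y'+Ay=g$. First, $\|e^{-tA}g\|_{r+1/2}\le Ct^{-3/4}\|g\|_{r-1}$ for $t\le1$. So uniform bounds on $|y|$ and $\|g\|_{r-1}$ give a bound on $\|y\|_{r+1/2}$ after any fixed delay. Second,
$$|Qy(s+\tfrac14)|\le e^{-N^2/4}|y(s)|+N^{-2-r}\sup_{[s,s+1/4]}\|g\|_r\qquad(r\ge0).\tag{3.4}$$
We also use that multiplication by $U$ is bounded on $H^r$ for $|r|\le m$.

For (3.1) we have $\|g\|_{r-1}\le C(\|z\|_r+\|F\|_m)$ when $0\le r\le m$. Starting at $t=1/2$ and gaining half a derivative at a time, we bound $\|z\|_m$ and $\|g\|_{m-1}$ on $[3/4,1]$. Then (3.4) gives
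$$|Qz(1)|\le CN^{-m-1}\Big(|z(\tfrac12)|+\sup_{[1/2,1]}\|F\|_m\Big).\tag{3.5}$$
With $F=0$ this is the first bound in (1).

The adjoint solution $w(s)=\mathcal T(1,s)^*w_1$ satisfies
$$-w'+Aw=P_H[(Dw)U],\qquad Dw=\nabla w+(\nabla w)^T.$$
It obeys the energy estimate backward in time. No derivative falls on $U$, so $\|(Dw)U\|_{r-1}\le C\|w\|_r$ for $0\le r\le m+1$. The same iteration gives
$$\int_0^1\|w\|^2ds+\sup_{[0,1/2]}\|w\|_{m+1}^2\le C|w_1|^2.\tag{3.6}$$
Now (3.4) with $r=m$ gives $|Qw(0)|\le CN^{-m-2}|w_1|$. By duality this completes (1).

For (2), Agmon's inequality and $Z^2\le EY$ turn (2.10) into $Z'+Y\le C|AU|^2E$, as in [4]. Together with (3.2) this gives $\|\delta\|_1\le C\epsilon$ on $[1/4,1]$. We iterate as before, using
$$\|\delta\otimes\delta\|_{3/4}\le C\|\delta\|_1^2,\qquad\|\delta\otimes\delta\|_r\le C\|\delta\|_r^2\quad(r>1).$$
The result is $\|\delta\|_m\le C(1+\epsilon)^C\epsilon$ on $[1/2,1]$. The remainder $\rho$ solves (3.1) with $F=\delta\otimes\delta$ and $\rho(0)=0$. The other two bounds in (2) therefore follow from (3.2), (3.3) and (3.5).

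For (3), let $y=e^{-tA}\delta(0)$, so that $|y(t)|\le e^{-N^2t}\epsilon$. Then $z=\delta-y$ solves (3.1) with $z(0)=0$ and $F=\delta\otimes\delta-U\otimes y-y\otimes U$. By (3.2) and (3.3), $\sup|z|\le C\epsilon/N$. Hence
$$\int_0^1|\delta|^2dt+|\delta(\tfrac12)|^2\le C\epsilon^2N^{-2}.$$
Finally $(\rho(1),w_1)=-\int_0^1(B(\delta,w),\delta)\,dt$. By (3.6) and (3.3) with $s=1/2$,
$$|(\rho(1),w_1)|\le\int_0^{1/2}|\delta|^2\|\nabla w\|_{L^\infty}dt+\int_{1/2}^1\|\delta\|_{L^4}^2\|w\|\,dt\le C\epsilon^2N^{-2}|w_1|.\qquad∎$$

We also need a standard linearization estimate over long times.

**Lemma 3.2.** *Suppose $|\mathcal T(t,t')|\le M_1e^{\gamma(t-t')}$ for $t\ge t'$, where $\gamma>0$. Let $\delta$ solve (2.5) on $[s,T]$, and suppose that*
$$|\mathcal T(t,s)\delta(s)|\le\varepsilon e^{-2\gamma(T-t)/3}\qquad\text{for }s\le t\le T.$$
*There are $\varepsilon_0$ and $C$, depending only on $m,M,M_1,\gamma$, such that $\varepsilon\le\varepsilon_0$ implies $|\delta(t)-\mathcal T(t,s)\delta(s)|\le C\varepsilon^2$ on $[s,T]$.*

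**Proof:** Let $s_j=s+j$. Suppose $|\delta(s_j)|\le2\varepsilon e^{-2\gamma(T-s_j)/3}$ whenever $s_j<t$. Telescoping and Lemma 3.1(2) give
$$|\delta(t)-\mathcal T(t,s)\delta(s)|\le C\sum_{s_j<t}e^{\gamma(t-s_j)}|\delta(s_j)|^2\le C\varepsilon^2e^{-4\gamma(T-t)/3}.$$
If $C\varepsilon_0\le1$, the supposition extends to the next $s_j$. The lemma follows by induction. ∎

**Theorem 3.3.** *Let $R=1$ and $f\in V_{m-2}$, and let $U$ lie on the global attractor. For every $\gamma>\max\{\sigma(U),0\}$ there is $C$ such that, for all large $\lambda$,*
$$t_U^*(\lambda)\ge\frac{m+3/2}\gamma\log\lambda-C.$$

**Proof:** Equation (1.1) has a steady state, which lies in $V_m$ by elliptic regularity. Lemma 3.1(2), applied with that steady state as reference solution, shows that the attractor is bounded in $V_m$. So the standing assumption on $U$ holds.

For large $\lambda$ every $h\le2$ is admissible by Theorem 2.4. Let $h>2$ and $e^{\gamma h}\le c_1N^p$, with $c_1$ to be chosen. The constants below do not depend on $\eta$, $h$ or $\lambda$.

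By (2.8), for large $\lambda$,
$$\|\delta(t_n+1)\|^2\le\lambda^{-1}e^{C\Lambda^{1/2}}\|\delta(t_n)\|^2\le\tfrac14\|\delta(t_n)\|^2.$$
By (2.1), $\|u\|\le\max\{\|u(t_n+1)\|,|f|\}$ during the rest of the step. Hence $\|\delta(t)\|\le\frac12\|\delta(t_n)\|+C$ on $[t_n+1,t_{n+1}]$. For all large $n$ we therefore have $|\delta(t_n-1)|\le C$, and Lemma 3.1 gives
$$\epsilon_n:=|\delta(t_n)|\le CN^{-m-1}.$$

For such $n$, parts (1) and (3) of Lemma 3.1 give
$$|\delta(t_n+1)|\le CN^{-m-2}\epsilon_n+CN^{-2}\epsilon_n^2\le CN^{-m-2}\epsilon_n.$$
Apply Lemma 3.2 on $[t_n+1,t_{n+1}-1]$ with $\varepsilon=Ce^{\gamma h}N^{-m-2}\epsilon_n\le Cc_1$. If $c_1$ is small, this yields $|\delta(t_{n+1}-1)|\le2\varepsilon\le1$. Lemma 3.1 on the last unit interval then gives $\|\delta(t_{n+1})\|\le C\varepsilon$ and
$$\epsilon_{n+1}\le CN^{-m-1}\varepsilon\le Cc_1\epsilon_n\le\tfrac12\epsilon_n.$$
Thus $\|\delta(t_n)\|\to0$, and $\|\delta(t)\|\to0$ by (2.8). Since $N^p=\lambda^{m+3/2}$, the theorem follows. ∎

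## 4. Failure of Convergence

Every $U\in V_m$ is a steady state for the force $f=AU+B(U,U)$, and so lies on the corresponding attractor. We obtain our examples by perturbing an unstable field $U^0$. Two settings are treated together.

**(a)** $R=1$, the field $U^0\in H$ is smooth, and $X=L^2(\Omega_1)$.

**(b)** $R\to\infty$, the field $U^0\in C_c^\infty(\mathbb R^2)$ is divergence free, and $X=L^2(\mathbb R^2)$. We identify $\Omega_R$ with $(-\pi R,\pi R)^2$. Operators on $L^2(\Omega_R)$ act on $X$ by restriction and extension by zero.

Let $\mathcal L_0$ be the linearization about $U^0$ on the divergence-free fields in $X$, with mean zero in case (a). We assume that
$$\sigma:=\sup\operatorname{Re}\operatorname{spec}\mathcal L_0>0.$$

Examples for (b) come from Vishik's vortex [15], as truncated by Albritton, Brué and Colombo [1, Section 2.2, Theorem 2.1 and Proposition 2.2]. Their result is as follows. There are a smooth, compactly supported circular flow $\bar u$ with vorticity $\bar\omega$ and an integer $j\ge2$ such that, on the $j$-fold symmetric functions in $L^2(\mathbb R^2)$, the operator $-\bar u\cdot\nabla-\mathcal K$ has an eigenvalue $z_0$ with $\operatorname{Re}z_0>0$. Here $\mathcal K\zeta=v\cdot\nabla\bar\omega$ is compact, and $v$ is the symmetric Biot–Savart velocity of $\zeta$. Viscosity is added by a perturbation argument of the kind used in [1].

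**Lemma 4.1.** *There is a field $U^0$ as in (b) with $\sigma>0$.*

**Proof:** For $\nu\ge0$ and $\operatorname{Re}z>0$, let $\mathcal R_\nu(z)=(z-\nu\Delta+\bar u\cdot\nabla)^{-1}$. Its norm is at most $1/\operatorname{Re}z$. The derivatives of the flow map of $\bar u$ grow polynomially in time, so $\mathcal R_0g\in C_c^\infty$ when $g\in C_c^\infty$. For such $g$,
$$\mathcal R_\nu g-\mathcal R_0g=\nu\mathcal R_\nu\Delta\mathcal R_0g\to0\qquad\text{as }\nu\to0.$$
Since $\mathcal K$ is compact, $\mathcal R_\nu\mathcal K\to\mathcal R_0\mathcal K$ in norm, locally uniformly in $z$.

By the analytic Fredholm theorem, $z_0$ is an isolated singularity of $(I+\mathcal R_0\mathcal K)^{-1}$. For small $\nu$, the operator $I+\mathcal R_\nu\mathcal K$ must be singular at some $z$ near $z_0$. Otherwise the maximum modulus principle would bound its inverse at $z_0$ uniformly along a sequence $\nu\to0$, and $I+\mathcal R_0(z_0)\mathcal K$ would be invertible.

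We obtain $\zeta\ne0$ with $(z-\nu\Delta)\zeta=-\operatorname{div}(\bar u\zeta+v\bar\omega)$. The field $\bar u\zeta+v\bar\omega$ is in $L^2$, so $\nabla^\perp\Delta^{-1}\zeta\in L^2$. This velocity differs from $v$ by a constant, which vanishes by symmetry. Thus $v$ is an eigenfunction of $\mathcal L_0$ for $U^0=\bar u/\nu$, with eigenvalue $z/\nu$. ∎

In the next two lemmas, limits are taken along an arbitrary sequence with $N\to\infty$, and also $R\to\infty$ in case (b). The field $U$ varies along the sequence, and $\mathcal L=\mathcal L_U$ acts on $\Omega_R$.

**Lemma 4.2.** *The spectrum of $\mathcal L_0$ on the line $\operatorname{Re}z=\sigma$ is isolated, and its spectral projection $\Pi_0$ has finite rank $d\ge1$. There is $\sigma'\in[3\sigma/4,\sigma)$ with the following property. If $\|U-U^0\|_{L^\infty}\to0$, then $\sigma(U)\to\sigma$, and $\mathcal L$ has spectral projections $\Pi$ with $\Pi P_H\to\Pi_0P_H$ in operator norm on $X$. For each $\epsilon>0$ we eventually have*
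$$|e^{t\mathcal L}(I-\Pi)|\le Ce^{\sigma't}\quad(t\ge0),\qquad|e^{t\mathcal L}\Pi|\le C_\epsilon e^{\sigma t+\epsilon|t|}\quad(t\in\mathbb R).\tag{4.1}$$
*In case (a) it suffices that $U^0\in V_2$.*

**Proof:** For $\operatorname{Re}z>0$ define
$$\mathcal G(z)=(z+A)^{-1}P_H,\qquad K(z)v=\mathcal G(z)\operatorname{div}(U\otimes v+v\otimes U).$$
Let $\mathcal G_0$ and $K_0$ be the corresponding operators for $\mathcal L_0$. Then
$$(z-\mathcal L)^{-1}P_H=\mathcal G-(I+K)^{-1}K\mathcal G.\tag{4.2}$$
We claim that $K_0$ is compact, and that $K\to K_0$ and $K\mathcal G\to K_0\mathcal G_0$ in norm. The convergence is then locally uniform in $z$, by equicontinuity. Replacing $U$ by $U^0$ changes $K$ by $O(\|U-U^0\|_{L^\infty})$, so we may take $U=U^0$ in proving the claim. Case (a) is then immediate.

In case (b), consider a bounded symbol that is continuous away from the origin. The associated multipliers $T_R$ on $\Omega_R$ converge strongly to the multiplier $T$ on $\mathbb R^2$. Indeed, for $g,g'\in C_c^\infty$, the quantities $(T_Rg,g')$ and $|T_Rg|^2$ are Riemann sums for $(Tg,g')$ and $|Tg|^2$. Hence $K\to K_0$ and $\mathcal G^*\to\mathcal G_0^*$ strongly.

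The adjoints $K^*$ and $K_0^*$ map the unit ball of $X$ into one bounded set of $H^1$ fields with fixed compact support. This set is precompact in $X$. For any unit vectors $g_R$, the sequence $(K-K_0)^*g_R$ is thus precompact and weakly null, so it tends to zero. Therefore $K\to K_0$ in norm. Since $K_0$ is compact and $\mathcal G^*\to\mathcal G_0^*$ strongly, also $K\mathcal G\to K_0\mathcal G_0$ in norm. This proves the claim.

The bound $|(\mathcal Lv,v)+\|v\|^2|\le C|v|\|v\|$ shows that $\mathcal L$ and $\mathcal L_0$ are sectorial with uniform constants. By the analytic Fredholm theorem, the spectrum of $\mathcal L_0$ in $\operatorname{Re}z\ge\sigma/2$ consists of finitely many eigenvalues of finite multiplicity. Choose $\sigma'$ so that none has real part in $[\sigma',\sigma)$.

By (4.2), the resolvent of $\mathcal L$ is eventually uniformly bounded on $\operatorname{Re}z\ge\sigma'$, outside any fixed small discs about the eigenvalues of $\mathcal L_0$ with real part $\sigma$. Define $\Pi$ by integrating around these discs. The analytic term $\mathcal G$ contributes nothing, so $\Pi P_H\to\Pi_0P_H$. In particular $\Pi$ eventually has rank $d$, and $\sigma(U)\to\sigma$.

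The second bound in (4.1) follows by integrating $e^{tz}(z-\mathcal L)^{-1}$ around the discs. The first follows by integrating along a segment of $\operatorname{Re}z=\sigma'$, continued by two rays outside the common sector. ∎

The next lemma is the central construction. A small oscillation placed at the edge of the observed disc makes the bounds in Lemma 3.1(1) sharp together, on the whole range of $\Pi$.

**Lemma 4.3.** *Given $\epsilon>0$, there are smooth fields $W=W_{N,R}\in H$ with $\|W\|_{L^\infty}\to0$ and eventually $\|W\|_m\le\epsilon$, for which the following holds. If $\|U-U^0-W\|_m\le1/N$, then eventually*
$$|Q\phi|\le CN^{-m-1}|\phi|,\qquad|\Pi Q\phi|\ge cN^{-p}|\phi|\qquad\text{for all }\phi\in\operatorname{ran}\Pi.\tag{4.3}$$

**Proof:** Let $\phi_1^0,\dots,\phi_d^0$ be a real basis of $\operatorname{ran}\Pi_0$, and let $\psi_1^0,\dots,\psi_d^0$ be the dual basis of $\operatorname{ran}\Pi_0^*$. These fields lie in every $H^r$. Let $d\xi$ denote Plancherel measure, on $\mathbb Z^2$ in case (a) and on $\mathbb R^2$ in case (b).

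*Step 1: an invertible matrix.* For a unit vector $e$ of irrational slope and a real number $s\notin e\cdot\mathbb Z^2$, define
$$\mathcal M(e,s)_{ij}=\int_{\xi\cdot e>s}(\xi\cdot e)\operatorname{Re}\Big[(\hat\phi_i^0\cdot e)\overline{(\hat\psi_j^0\cdot e)}\Big]d\xi.$$
We claim that the identity matrix lies in the linear span of these matrices.

Suppose a real matrix $(x_{ij})$ is orthogonal to all of them. Fix $e$, and push the finite signed measure $\sum x_{ij}\operatorname{Re}[(\hat\phi_i^0\cdot e)\overline{(\hat\psi_j^0\cdot e)}]\,d\xi$ forward under $\xi\mapsto t=\xi\cdot e$. The image, multiplied by $t$, vanishes on $(s,\infty)$ for a dense set of $s$, and hence is zero. The image itself has no atom at $t=0$, so it is zero too. Its total mass is $\sum x_{ij}(\phi_i^0\cdot e,\psi_j^0\cdot e)$. Adding the resulting identities for $e$ and $e^\perp$ gives $\sum x_{ii}=0$. This proves the claim.

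It follows that, for some finite list $(e_l,s_l)$, the polynomial $\det\sum_lx_l\mathcal M(e_l,s_l)$ is not identically zero. So there are $\epsilon_l>0$ for which $\sum\epsilon_l^2\mathcal M(e_l,s_l)$ is invertible.

For a real cutoff $\chi$ put $F_i=\chi\,\phi_i^0\cdot e$ and $F_j^*=\chi\,(e\cdot\nabla)(\psi_j^0\cdot e)$, and define
$$\mathcal M_\chi(e,s)_{ij}=-\operatorname{Im}\int_{\xi\cdot e>s}\hat F_i\,\overline{\hat F_j^*}\,d\xi.$$
This equals $\mathcal M(e,s)_{ij}$ when $\chi=1$. In case (a) take $\chi=1$. In case (b) fix $\chi\in C_c^\infty$, with $0\le\chi\le1$, equal to $1$ on a sufficiently large ball. In both cases the matrix
$$\mathcal C=\sum_l\epsilon_l^2\mathcal M_\chi(e_l,s_l)$$
is invertible.

*Step 2: the perturbation.* Choose $k_l\in R^{-1}\mathbb Z^2$ of the form
$$k_l=(N-s_l)e_l+lN^{1/4}e_l^\perp+r_l,\qquad|r_l|=o(N^{1/4}),\quad r_l\cdot e_l\to0.$$
In case (b) the nearest lattice point will do. In case (a) such a choice exists because $e_l\cdot\mathbb Z^2$ is dense in $\mathbb R$. Then $k_l/N\to e_l$, and $|k_l\pm k_{l'}|\to\infty$ for $l\ne l'$. Also
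$$|k_l+\xi|-N\to\xi\cdot e_l-s_l\qquad\text{locally uniformly in }\xi.\tag{4.4}$$
Set
$$W=N^{-m-1}\sum_l\epsilon_l\nabla^\perp\big(\chi\sin(k_l\cdot x)\big).$$
Then $|W|+\|W\|_{L^\infty}\le CN^{-m}$ and $\|W\|_m\le C\sum\epsilon_l$. Multiplying all the $\epsilon_l$ by one small factor gives $\|W\|_m\le\epsilon$ and keeps $\mathcal C$ invertible.

*Step 3: the unobserved tails.* The operators $\mathcal L\Pi$ are uniformly bounded, and
$$A\phi=-\mathcal L\phi-B(U,\phi)-B(\phi,U),\qquad A\psi=-\mathcal L^*\psi+P_H[(D\psi)U].\tag{4.5}$$
Gaining one derivative at a time, we find
$$\|\phi\|_{m+1}\le C|\phi|\ \text{ on }\operatorname{ran}\Pi,\qquad\|\psi\|_{m+2}\le C|\psi|\ \text{ on }\operatorname{ran}\Pi^*.$$
This proves the first bound in (4.3).

Let $\phi_i=\Pi P_H\phi_i^0$ and $\psi_j=\Pi^*P_H\psi_j^0$. They converge in $X$ to $\phi_i^0$ and $\psi_j^0$. By interpolation they converge in $H^m$ and $H^{m+1}$ respectively, on a neighbourhood of the support of $\chi$.

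Write $U=U^0+W+W'$. Apply $A^{-1}Q$ to (4.5), and use $|A^{-1}Qg|\le N^{-2-r}\|g\|_r$. In the equation for $\phi_i$:

- $\mathcal L\phi_i$ and the terms containing $U^0$ are bounded in $H^m$.
- The terms containing $W'$, or containing $W$ and $\phi_i-\phi_i^0$, tend to zero in $H^{m-1}$.
- $W\cdot\nabla\phi_i^0$ is $O(N^{-m})$ in $L^2$.

In the equation for $\psi_j$:

- $\mathcal L^*\psi_j$ and $(D\psi_j)U^0$ are bounded in $H^{m+1}$.
- $(D\psi_j)W'$ and $(D\psi_j-D\psi_j^0)W$ tend to zero in $H^m$.

Hence, with errors measured in $L^2$,
$$Q\phi_i=-A^{-1}QP_H[\phi_i^0\cdot\nabla W]+o(N^{-m-1}),$$
$$Q\psi_j=A^{-1}QP_H[(D\psi_j^0)W]+o(N^{-m-2}).$$

The symbol of $N^2A^{-1}P_H$ is bounded on $|k|>N$. It converges to $e_l^\perp\otimes e_l^\perp$ at bounded distance from $\pm k_l$. Incompressibility gives $e^\perp\cdot(D\psi)e^\perp=-2(e\cdot\nabla)(\psi\cdot e)$. Writing $F_{il},F_{jl}^*$ for $F_i,F_j^*$ with $e=e_l$, we obtain
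$$N^{m+1}Q\phi_i=\sum_l\epsilon_l\,Q[F_{il}\sin(k_l\cdot x)]\,e_l^\perp+o(1),$$
$$N^{m+2}Q\psi_j=-2\sum_l\epsilon_l\,Q[F_{jl}^*\cos(k_l\cdot x)]\,e_l^\perp+o(1).$$

Take the inner product of these two expressions. The envelopes are fixed smooth functions and the carrier frequencies $\pm k_l$ separate, so terms with different carriers tend to zero. By (4.4), the terms with carriers $k_l$ and $-k_l$ together tend to $\epsilon_l^2\mathcal M_\chi(e_l,s_l)_{ij}$. This uses dominated convergence in case (a) and convergence of Riemann sums in case (b). Since $\Pi^*\psi_j=\psi_j$, we conclude that
$$N^p(\Pi Q\phi_i,\psi_j)=N^p(Q\phi_i,Q\psi_j)\to\mathcal C_{ij}.$$
As $\mathcal C$ is invertible, the second bound in (4.3) follows. ∎

Linear instability alone would not rule out convergence after a large excursion. To rule it out we use a theorem of Sierpiński [12]: if $[0,1]$ is a countable union of pairwise disjoint closed sets, then only one of them is nonempty.

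**Theorem 4.4.** *Let $U^0$ be as in (a) or (b), with $\sigma>0$, and let $W$ be given by Lemma 4.3. For every sufficiently small $\kappa>0$ there is $N_0$ with the following property. Suppose $N\ge N_0$, and also $R\ge N_0$ in case (b). Let $\|U-U^0-W\|_m\le1/N$ and $f=AU+B(U,U)$. Then*
$$h=\frac{p+\kappa}\sigma\log N$$
*is not admissible for the steady state $U$ at resolution $\lambda=N^2$.*

**Proof:** Take $\kappa\le1/6$ with $5\kappa\le p(1-\sigma'/\sigma)$. It suffices to prove the conclusion eventually along every sequence of the kind considered above. Since $h=O(\log N)$, the factors $C_\epsilon e^{\epsilon|t|}$ in (4.1) may be written as $N^{o(1)}$ for $|t|\le h$.

Let $\Phi(\delta_0)=Q\delta(h)$, where $\delta$ solves (2.5) with $\delta(0)=\delta_0$. The map $\Phi$ is continuous on $QV$, and the errors in (1.2) are $\delta(t_n)=\Phi^n(\delta_0)$. Define
$$\mathcal B=\{\delta_0\in QV:|\delta_0|\le N^{-m-1+\kappa}\},\qquad r=N^{-p-2\kappa}.$$
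For $\delta_0\in\mathcal B$, the energy inequality gives $|u(t)|\le|u(0)|+t|f|$, so $|\delta(h-1)|\le Ch$. By Lemma 3.1, $|\Phi(\delta_0)|\le Ch^CN^{-m-1}$. Hence $\Phi(\mathcal B)\subset\mathcal B$ for large $N$.

We next show that
$$\delta_0\in\mathcal B\ \text{ and }\ |\Pi\delta_0|=r\quad\Longrightarrow\quad|\Pi\Phi(\delta_0)|>r.\tag{4.6}$$
By Lemma 3.1,
$$\delta(1)=e^{\mathcal L}\Pi\delta_0+(I-\Pi)e^{\mathcal L}\delta_0+\rho,$$
where $|e^{\mathcal L}\delta_0|\le CN^{-p+\kappa}$ and $|\rho|\le CN^{-p-1+2\kappa}$. We have $e^{\sigma h}=N^{p+\kappa}$ and $e^{\sigma'h}\le N^{p-4\kappa}$. So (4.1) gives, for $1\le t\le h$,
$$|e^{t\mathcal L}\Pi\delta_0|\le N^{-\kappa+o(1)}e^{-\sigma(h-t)},$$
$$|e^{(t-1)\mathcal L}\delta(1)-e^{t\mathcal L}\Pi\delta_0|\le N^{-3\kappa+o(1)}e^{-\sigma'(h-t)}.$$
Lemma 3.2 therefore applies on $[1,h]$ with $\gamma=9\sigma/8$ and $\varepsilon=N^{-\kappa+o(1)}$. It yields
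$$|\delta(h-1)-e^{(h-1)\mathcal L}\Pi\delta_0|\le N^{-2\kappa+o(1)}.$$

Put $\phi=e^{h\mathcal L}\Pi\delta_0$. Lemma 3.1 on $[h-1,h]$ gives
$$|\Phi(\delta_0)-Q\phi|\le N^{-m-1-2\kappa+o(1)}.$$
By (4.1) with $t=-h$ we have $|\phi|\ge N^{-\kappa-o(1)}$. Also $|\Pi Q|\le|e^{-\mathcal L}\Pi|\,|e^{\mathcal L}Q|\le CN^{-m-2}$. Combining these bounds with (4.3), we get
$$|\Pi\Phi(\delta_0)|\ge N^{-p-\kappa-o(1)}-N^{-p-2\kappa+o(1)}>r.$$
All the estimates are uniform in $\delta_0$, so (4.6) holds for large $N$.

Now fix a real unit vector $\phi_*\in\operatorname{ran}\Pi$. For $\theta\in[0,1]$ take the initial guess $\eta=QU-\theta Q\phi_*$. By (4.3), the initial error $\theta Q\phi_*$ lies in $\mathcal B$. The functions $x_n(\theta)=|\Pi\Phi^n(\theta Q\phi_*)|$ are continuous, so the sets
$$S_0=\{\theta:x_n(\theta)\le r\text{ for all }n\ge0\},$$
$$S_j=\{\theta:x_{j-1}(\theta)\ge r,\ x_n(\theta)\le r\text{ for all }n\ge j\}\qquad(j\ge1)$$
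are closed. By (4.6), $x_{j-1}>r$ on $S_j$. The sets are therefore pairwise disjoint. We have $0\in S_0$, and $1\notin S_0$ because $x_0(1)\ge cN^{-p}>r$.

If $h$ were admissible, then $x_n(\theta)\to0$ for every $\theta$, and the sets $S_j$ would cover $[0,1]$. This contradicts Sierpiński's theorem. ∎

The two main theorems now follow.

**Theorem 4.5.** *There are absolute constants $G_0,C_0,c,C>0$ such that, for $G\ge G_0$,*
$$\frac cG\log\frac\lambda G\le t_G^*(\lambda)\le\frac CG\log\frac\lambda G\qquad\text{for all }\lambda\ge G(\log G)^6.$$
*For $C_0G\le\lambda<G(\log G)^6$ the upper bound still holds, and the lower bound holds after division by $(\log G)^{1/2}$.*

**Proof:** The lower bounds are Theorem 2.4.

For the upper bound take $m=2$, take $U^0$ from Lemma 4.1, and fix $\epsilon$ and $\kappa$. Apply Theorem 4.4 in case (b) with $U=U^0+W$. The force on $\Omega_R$ satisfies $|f|\le F$, with $F\ge1$ independent of $N$ and $R$. Given $G$ and $\lambda$, choose
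$$R=(G/F)^{1/2},\qquad N=(F\lambda/G)^{1/2}.$$
Both exceed $N_0$ if $G_0$ and $C_0$ are large.

The scaling $u\mapsto Ru(Rx,R^2t)$ carries solutions on $\Omega_R$ to solutions on $\Omega_1$, and it respects the scheme (1.2). The new force $R^3f(Rx)$ has norm $R^2|f|\le G$, and the new resolution is $R^2N^2=\lambda$. The inadmissible interval becomes
$$\frac h{R^2}=\frac{F(7+\kappa)}{2\sigma G}\log\frac{F\lambda}G\le\frac CG\log\frac\lambda G.\qquad∎$$

**Theorem 4.6.** *For each integer $m\ge2$ there is a residual set of forces $f\in V_{m-2}$ such that every steady state $U$ of (1.1) with $\sigma(U)>0$ satisfies*
$$\liminf_{\lambda\to\infty}\frac{t_U^*(\lambda)}{\log\lambda}=\frac{m+3/2}{\sigma(U)}.$$
*The forces that have such a steady state include a nonempty open set.*

**Proof:** The inequality $\ge$ is Theorem 3.3.

By Lemma 4.2, the set $\mathcal U=\{U\in V_m:\sigma(U)>0\}$ is open and $\sigma$ is continuous on it. Let $\mathcal O_j$ be the interior of the set of $U\in\mathcal U$ such that
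$$\sigma(U)\,t_U^*(\lambda)\le(m+3/2+1/j)\log\lambda\qquad\text{for some }\lambda\ge j.$$
Take a smooth $U^0\in\mathcal U$ and $\epsilon>0$, and apply Theorem 4.4 in case (a) with $\kappa\le1/j$. On the ball of radius $1/N$ about $U^0+W$, the rate $\sigma(U)$ tends uniformly to $\sigma(U^0)$ as $N\to\infty$. So for large $N$ the open ball lies in $\mathcal O_j$. Since $\|W\|_m\le\epsilon$ and smooth fields are dense, $\mathcal O_j$ is dense in $\mathcal U$. Hence the asserted equality holds on $\mathcal U$ outside the meagre set $\mathcal E=\mathcal U\setminus\bigcap_j\mathcal O_j$.

We pass to forces as in Foias and Temam [7]. The map $\mathcal F(U)=AU+B(U,U)$ from $V_m$ to $V_{m-2}$ is smooth and Fredholm of index zero. Its critical values form a meagre set by the Sard–Smale theorem [13]. Its regular points are covered by countably many open sets on which $\mathcal F$ is a homeomorphism onto an open set. Therefore $\mathcal F(\mathcal E)$ is meagre, and its complement is the required residual set.

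Finally, $\mathcal U$ is nonempty by Lemmas 4.1 and 4.2 and scaling. If $U\in\mathcal U$, the analytic Fredholm theorem shows that $\theta U$ is a regular point for all $\theta$ outside a discrete set. Taking $\theta$ near $1$, we see that $\mathcal F(\mathcal U)$ has nonempty interior. ∎

Inverting Theorem 4.5 gives the sharp form of Corollary 3.10 of [9].

**Corollary 4.7.** *Let $\lambda^*(G,T)$ be the infimum of those $\lambda_0$ for which $t_G^*(\lambda)\ge T$ for all $\lambda\ge\lambda_0$. There are absolute constants $c',C',C''>0$ such that, for $G\ge G_0$ and $GT\ge C''\log\log G$,*
$$Ge^{c'GT}\le\lambda^*(G,T)\le Ge^{C'GT}.$$

**Proof:** With $c,C$ from Theorem 4.5, take $c'=1/(2C)$, $C'=1/c$ and $C''=6/c'$. Both displayed resolutions are then at least $G(\log G)^6$. At the first we have $t_G^*\le T/2$. From the second onward we have $t_G^*\ge T$. ∎

## 5. Concluding Remarks

The estimates in [9] require a resolution that is exponential in the time between observations. Theorems 4.5 and 4.6 show that this cost belongs to the method itself. Its worst-case exponent is of order $Gh$, where the argument of [9] gives $G^{8/3}h$. At a generic unstable steady state, each further derivative of the force raises the constant $7/2$ by exactly one.

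We have not proved (1.3) in the strip $C_0G\le\lambda<G(\log G)^6$, where a factor $(\log G)^{1/2}$ separates our bounds. This factor enters through the logarithms in (2.3) and (2.4). We do not know whether it reflects the true behaviour, and we have not optimized the exponent $6$.

The forces used for Theorem 4.5 depend on $\lambda$, while those in Theorem 4.6 do not. In both cases the initial guess for which convergence fails comes from a connectedness argument and need not be $\eta=0$. The lower bound (1.4) holds for every unstable solution on the attractor, but we have proved its optimality only for steady states. Whether equality is typical for chaotic reference solutions is left open.
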